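\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ov}{\mathcal{O}_v}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}

\title{\scshape A short proof of Poitou--Tate duality for tori over
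function fields over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

{\footnotesize
\noindent\textbf{Résumé.} Nous donnons une preuve courte du théorème de
dualité et des deux suites de Poitou--Tate obtenus par Izquierdo pour les
tores sur le corps des fonctions d'une courbe définie sur un corps local
supérieur. Une seule suite exacte longue de groupes finis règle le cas des
modules finis. Celui des tores s'en déduit par la suite de Kummer et le
théorème 90 de Hilbert.

\medskip
\noindent\textbf{Abstract.} We give a short proof of Izquierdo's duality
theorem and of his two Poitou--Tate sequences for tori over the function
field of a curve over a higher local field. One long exact sequence of
finite groups settles the case of finite modules. The case of tori follows
from it by the Kummer sequence and Hilbert's Theorem~90, without any local
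or Artin--Verdier duality for tori.\par}

\section{\scshape Introduction}

\subsection{Context and motivation}

After work of Scheiderer and van Hamel \cite{SvH}, Poitou--Tate theory for
tori was extended to function fields of $p$-adic curves by Harari,
Scheiderer and Szamuely \cite{HS,HSS}, and to curves over $\mathbb{C}((t))$
by Colliot-Thélène and Harari \cite{CTH}. Izquierdo \cite{Izq} treated
curves over higher local fields, where the dual of a torus is a motivic
complex. Tian \cite{Tia} later obtained the exact sequence for complexes of
tori over $p$-adic curves.

The proofs in \cite{HS,HSS,Izq} build the theory twice, once for finite
modules and once for tori. Each time, the duality of Tate--Shafarevich
groups comes from a local duality, an Artin--Verdier duality, and the
stabilisation of the images of compactly supported cohomology. The exact
sequences are then assembled piece by piece. This requires the exact
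annihilators of the unramified subgroups, Harder's lemma and its analogues,
and the strictness of several maps of topological groups.

Here we keep only local and Artin--Verdier duality with finite
coefficients. Two observations make the other steps unnecessary. First, for
a finite module the \emph{whole} Poitou--Tate sequence is a limit of the
cohomology sequences of the pairs $(X,X\setminus V)$, with $V$ open in the
curve $X$. The duality of Tate--Shafarevich groups is then a consequence of
the sequence. Second, $\Sha^1(T)$ is the torsion subgroup of
$\varprojlim_n\Sha^2({}_nT)$. One can therefore pass to tori at the very
end, and never compute the cohomology of a torus or of a motivic complex on
a curve.

Several ingredients have close precedents. The double limit over open sets
in Section~\ref{finite} is applied to three-term pieces in
\cite[Prop.~2.1]{HSS}. For treatments of the Poitou--Tate sequence over
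global fields by compactly supported cohomology, see \cite{GS,Cla}. Passing
to the limit over $n$ is a familiar device; see \cite[\S I.6]{ADT},
\cite[\S5]{HS1mot} and \cite[\S4.3]{HI}. Closest to our
Theorem~\ref{duality} are Jossen's argument for the second
Tate--Shafarevich group of a $1$-motive over a number field
\cite[\S2]{Jos}, and the computation for $\Gm$ in \cite[Lemme~3.15]{Izq}.
The proof of Proposition~\ref{AV}, and the direct limit that gives the last
six terms in Theorem~\ref{eight}, follow \cite[Prop.~2.1 and 3.13]{Izq} and
\cite[Prop.~2.5]{HSS}. No result of \cite{HS,HSS,CTH,Izq} is assumed.

\subsection{Organisation of the article and statements of the main theorems}

Section~\ref{prelim} contains the preliminaries, and Section~\ref{finite}
deals with finite modules. Section~\ref{tori} proves the main theorem,
which is Théorème~0.1 of \cite{Izq} with a weaker hypothesis in (ii). The
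notation is explained in \S\ref{notation}.

\begin{theorem}\label{main}
\textup{(Theorems \ref{duality}, \ref{seven} and \ref{eight})}
Let $k$ be a $d$-local field such that either $k_0=\mathbb{C}((t))$, or
$d\geq1$ and $k_1$ is $p$-adic. Let $K$ be the function field of a smooth
projective curve $X$ over $k$. Let $T$ be a $K$-torus with character module
$\hat T$, and put $\tT=\hat T\otimes\Z(d)$.
\begin{itemize}
\item[(i)] There are perfect pairings of finite groups
\[
\Sha^1(T)\times\overline{\Sha^{d+2}(\tT)}\to\QZ,\qquad
\Sha^{d+1}(\tT)\times\overline{\Sha^2(T)}\to\QZ .
\]
\item[(ii)] Suppose that $\Sha^2(T)$ is finite. This holds if
$\Sha^2(L,\Gm)=0$ for a finite extension $L/K$ splitting $T$. Then there
are exact sequences
\begin{equation}\label{S7}
\begin{split}
0\to\Sha^{d+3}(\tT)^D&\to H^0(K,T)_\wedge\to\PP^0(T)_\wedge
 \to H^{d+2}(K,\tT)^D\\
&\to H^1(K,T)\to\PP^1(T)\to H^{d+1}(K,\tT)^D
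\end{split}
\end{equation}
and
\begin{equation}\label{S8}
\begin{split}
\PP^{d+1}(\tT)&\to H^1(K,T)^D\to H^{d+2}(K,\tT)\to\PP^{d+2}(\tT)_\tors
 \to(H^0(K,T)_\wedge)^D\\
&\to H^{d+3}(K,\tT)\to\PP^{d+3}(\tT)
 \to\bigl(\textstyle\varprojlim_n{}_nT(K)\bigr)^D\to0 .
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The last term of \eqref{S8} is printed in \cite{Izq} with $K^s$ in place
of $K$. This is a misprint: the proof given there produces the group
written above. For $T=\Gm$ and $k$ $p$-adic one has $\PP^{d+3}(\tT)=0$, so
the literal reading cannot hold.
\end{remark}

Section~\ref{mult} is not needed for Theorem~\ref{main}. It shows that the
same argument gives the duality theorems of \cite[\S4]{Izq} for complexes
of two tori.

\begin{theorem}\label{main2}
Let $G=[T_1\to T_2]$ be a complex of $K$-tori in degrees $-1$ and $0$, and
let $\tilde G$ be the cone of $\tT_2\to\tT_1$. The following are pairs of
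dual finite groups:
\begin{itemize}
\item[(i)] $\Sha^0(G)$ and $\overline{\Sha^{d+2}(\tilde G)}$, if
$\hat T_2\to\hat T_1$ is injective or $k_1$ is $p$-adic;
\item[(ii)] $\overline{\Sha^1(G)}$ and $\overline{\Sha^{d+1}(\tilde G)}$,
if $\check T_1\to\check T_2$ or $\hat T_2\to\hat T_1$ is injective;
\item[(iii)] $\overline{\Sha^2(G)}$ and $\Sha^d(\tilde G)$, if
$\check T_1\to\check T_2$ is injective.
\end{itemize}
\end{theorem}

The hypothesis in (i) is absent from the introduction of \cite{Izq}, but it
is the one under which the result is proved there (Théorème~4.16).

\subsection{Notation}\label{notation}

\textbf{Abelian groups.} We write ${}_nA$ for the $n$-torsion of $A$ and
$\overline A$ for its quotient by the maximal divisible subgroup. We put
$A_\wedge=\varprojlim_nA/n$ and $\Ta A=\varprojlim_n{}_nA$. The group
$\Ta A$ is torsion-free, and it is zero if $A$ has finite exponent. The
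group of continuous homomorphisms from $A$ to the discrete group $\QZ$ is
$A^D$. Here $A$ is discrete, unless it is given as an inverse limit, in
which case it has the inverse limit topology. Limits over $n$ are taken for
divisibility, and can be computed along the sequence of factorials.

\medskip\noindent
\textbf{Fields.} A field $k=k_d$ is $d$-local if there are fields
$k_{d-1},\dots,k_0$ such that each $k_i$ with $i\geq1$ is complete for a
discrete valuation with residue field $k_{i-1}$, and $k_0$ is finite or
$\mathbb{C}((t))$. We consider only the two types allowed in
Theorem~\ref{main}. After replacing $k$ by the field of constants, $X$ is
geometrically integral. The letter $v$ denotes a closed point of $X$, with
completed local ring $\Ov$, fraction field $K_v$ and residue field $k(v)$.
Thus $k(v)$ is $d$-local and $K_v$ is $(d+1)$-local. Open subsets of $X$
are nonempty.

\medskip\noindent
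\textbf{Coefficients.} Cohomology is étale hypercohomology. The cocharacter
module of $T$ is $\check T$. For $n\mid n'$ there are a projection
$\mu_{n'}^{\otimes i}\to\mu_n^{\otimes i}$ and an inclusion
$\mu_n^{\otimes i}\to\mu_{n'}^{\otimes i}$, whose composites are
multiplication by $n'/n$. Inverse limits use the former and direct limits
the latter. We put $\QZ(i)=\varinjlim_n\mu_n^{\otimes i}$.

\medskip\noindent
\textbf{Tate--Shafarevich groups and restricted products.} Put
\[
\Pi^r(A)=\prod_vH^r(K_v,A),\qquad
\Sha^r(A)=\ker\bigl(H^r(K,A)\to\Pi^r(A)\bigr).
\]
For a finite extension $L/K$, the group $\Sha^r(L,A)$ is defined in the
same way from the curve with function field $L$. If $A$ is defined over an
open set $U_0\subseteq X$, put for $U\subseteq U_0$
\[
P^r_U(A)=\prod_{v\notin U}H^r(K_v,A)\times\prod_{v\in U}H^r(\Ov,A),
\qquad P^r(A)=\varinjlim_UP^r_U(A).
\]
The restricted product $\PP^r(A)$ is the image of $P^r(A)$ in $\Pi^r(A)$.
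It equals $P^r(A)$ whenever the maps $H^r(\Ov,A)\to H^r(K_v,A)$ are
injective.

\subsection{Reminders on duality and on Bloch's complexes}

Besides the general formalism of étale cohomology, we use the following
results. All of them are also inputs of \cite{Izq}.

\begin{itemize}
\item[(A)] \emph{Local duality.} An $e$-local field $\kappa$ of one of our
two types has cohomological dimension $e+1$. There are isomorphisms
$H^{e+1}(\kappa,\mu_n^{\otimes e})\cong\frac1n\Z/\Z$, compatible with the
inclusions. For a finite module $M$ killed by $n$, the cup product
\[
H^r(\kappa,M)\times H^{e+1-r}(\kappa,\Hom(M,\mu_n^{\otimes e}))\to\QZ
\]
is a perfect pairing of finite groups. See \cite[Thm.~I.2.17]{ADT}. When
$\kappa_0=\mathbb{C}((t))$, this is Poincaré duality for the absolute
Galois group $\hat\Z^{e+1}$.

\item[(B)] \emph{Poincaré duality.} Let $Y$ be a smooth connected curve
over $k^s$, and $F$ a locally constant sheaf of finite $\Z/n$-modules. The
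cup product and the trace $H^2_c(Y,\mu_n)\cong\Z/n$ put the finite groups
$H^r_c(Y,F)$ and $H^{2-r}(Y,\underline{\Hom}(F,\mu_n))$ in perfect duality
\cite[Thm.~VI.11.1]{EC}. In particular $H^r(Y,F)=0$ for $r\geq2$ if $Y$ is
affine.

\item[(C)] \emph{Kummer theory.} Bloch's complexes satisfy $\Z(0)\cong\Z$,
$\Z(1)\cong\Gm[-1]$ and $\Z(a)/n\cong\mu_n^{\otimes a}$ over $K$, $K_v$
and $\Ov$. The last isomorphism is compatible with pull-back, with change
of $n$ and, over fields, with products. See \cite{Blo},
\cite[Thm.~1.5]{GL} and \cite[Thm.~1.2]{Gei}.

\item[(D)] \emph{Hilbert 90.} If $R$ is finite étale over $K$, $K_v$ or
$\Ov$, then $H^{a+1}(R,\Z(a))=0$, and $H^r(R,\Z(a))$ is torsion for
$r>a+1$. Indeed, the Zariski groups vanish in degrees $>a$. They agree with
the étale groups rationally, and integrally in degrees $\leq a+1$ by the
Beilinson--Lichtenbaum theorem. See \cite[Thm.~1.2, Prop.~3.6,
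Cor.~4.4]{Gei} and \cite{Voe}.
\end{itemize}

\section{\scshape Some preliminary results}\label{prelim}

In this section and the next, $F$ is a finite $\Gal(K^s/K)$-module killed
by $n$. For the sake of Section~\ref{mult} only, we also allow a bounded
complex of such modules. We put
\[
F'=\Hom(F,\QZ(d+1))=\Hom(F,\mu_n^{\otimes d+1}),
\]
and we extend $F$ and $F'$ to locally constant sheaves on an open set
$U_0$.

For $v\in U_0$ we have $H^r(\Ov,F)=H^r(k(v),F)$. This group injects into
$H^r(K_v,F)$, because the surjection between the absolute Galois groups of
$K_v$ and $k(v)$ has a section \cite[\S II.4.3]{Ser}. Hence
$P^r(F)=\PP^r(F)$.

\begin{lemma}\label{loc}
Let $\kappa$ be as in \textup{(A)}. Let $C$ be a complex of Galois
$\Z/n$-modules over $\kappa$ with bounded and finite cohomology, and put
$C^*=R\underline{\Hom}_{\Z/n}(C,\mu_n^{\otimes e})$. Then
$H^r(\kappa,C)\times H^{e+1-r}(\kappa,C^*)\to\QZ$ is a perfect pairing of
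finite groups.
\end{lemma}

\begin{proof}
The ring $\Z/n$ is self-injective, so this is (A) when $C$ has a single
nonzero cohomology module. The general case follows from the truncation
triangles and the five lemma.
\end{proof}

Let $V\subseteq X$ be open, with structure map
$f:V\to\operatorname{Spec}k$. The trace
$Rf_!\mu_n^{\otimes d+1}\to\mu_n^{\otimes d}[-2]$ and (A) give an
isomorphism in top degree
\[
\tr:H^{d+3}_c(V,\mu_n^{\otimes d+1})\cong H^{d+1}(k,\mu_n^{\otimes d})
\cong\tfrac1n\Z/\Z .
\]
It is compatible with enlarging $V$ and with the inclusions of
coefficients.

\begin{proposition}\label{AV}
\textbf{(Artin--Verdier duality for finite modules)}
For $V\subseteq U_0$, the pairing
\[
H^r_c(V,F)\times H^{d+3-r}(V,F')\to\QZ,\qquad(x,y)\mapsto\tr(x\cup y),
\]
is a perfect pairing of finite groups.
\end{proposition}

\begin{proof}
By (B), the cup product induces an isomorphism
$Rf_*F'\cong(Rf_!F)^*[-2]$. Apply Lemma~\ref{loc} to $\kappa=k$ and
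$C=Rf_!F$.
\end{proof}

Now take $V\subseteq U\subseteq U_0$, and let $j:U\to X$ be the inclusion.
The cohomology of the restriction of $Rj_*F$ to a point $v$ is the
cohomology of $F$ on $U\times_X\operatorname{Spec}\mathcal{O}_{X,v}^h$.
Passing from the henselisation to the completion does not change the Galois
groups. So this cohomology is $H^r(\Ov,F)$ if $v\in U$, and $H^r(K_v,F)$
otherwise. The long exact sequence of the pair $(X,X\setminus V)$ with
coefficients in $Rj_*F$ is therefore
\begin{equation}\label{pair}
\cdots\to H^r(U,F)\to
\prod_{v\notin U}H^r(K_v,F)\times\!\!\prod_{v\in U\setminus V}\!\!H^r(\Ov,F)
\xrightarrow{\partial}H^{r+1}_c(V,F)\to H^{r+1}(U,F)\to\cdots
\end{equation}
All its terms are finite. By construction it is functorial for enlarging
$V$, for shrinking $U$, and for morphisms of coefficients in the derived
category of $U$.

We use \eqref{pair} to normalise the local invariants. Take
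$F=\mu_n^{\otimes d+1}$ and $U=V=X\setminus\{v\}$. This curve is affine, so
$H^{d+3}(U,F)=0$ by (A) and (B). Thus
\[
\inv_v=\tr\circ\,\partial:H^{d+2}(K_v,\mu_n^{\otimes d+1})\to\tfrac1n\Z/\Z
\]
is surjective. It is bijective, since both groups have order $n$. We write
$(x,y)_v=\inv_v(x\cup y)$ for the local pairings. They are perfect by
Lemma~\ref{loc}. Below, $\pm$ denotes a sign that depends only on the
degrees.

\begin{lemma}\label{formula}
Let $x=(x_v)$ lie in the source of $\partial$ in \eqref{pair}, and let
$y\in H^{d+2-r}(V,F')$. Then
$\tr(\partial x\cup y)=\pm\sum_{v\notin V}(x_v,y_v)_v$.
\end{lemma}

\begin{proof}
By functoriality in $U$ we may assume that $U=V$. View $y$ as a morphism
$F\to\mu_n^{\otimes d+1}[d+2-r]$ on $V$. Functoriality in the coefficients
gives $\partial x\cup y=\pm\partial((x_v\cup y_v)_v)$. It remains to see
that $\tr\circ\,\partial$ equals $\inv_v$ on the factor
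$H^{d+2}(K_v,\mu_n^{\otimes d+1})$. Put $W=X\setminus\{v\}$. The sequence
\eqref{pair} for $V\subseteq W$ maps to the sequences for $V\subseteq V$
and for $W\subseteq W$. Both maps are the identity on that factor and
respect $\tr$, which proves the claim.
\end{proof}

\section{\scshape Finite modules}\label{finite}

\begin{theorem}\label{PT}
\textbf{(Poitou--Tate for finite modules)}
\begin{itemize}
\item[(i)] There is a long exact sequence, functorial in $F$,
\[
\cdots\to H^r(K,F)\to P^r(F)\xrightarrow{\gamma}H^{d+2-r}(K,F')^D
\to H^{r+1}(K,F)\to\cdots
\]
in which $\gamma(x)(y)=\pm\sum_v(x_v,y_v)_v$.
\item[(ii)] The image of $\gamma$ is the annihilator of
$\Sha^{d+2-r}(F')$. The sequence induces a functorial isomorphism of finite
groups $\Sha^{d+2-r}(F')^D\cong\Sha^{r+1}(F)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $U$, and take the inverse limit of \eqref{pair} as $V$ shrinks.
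This preserves exactness, because the groups are finite. In
Proposition~\ref{AV}, extension by zero is adjoint to restriction, so
\[
\varprojlim_VH^{r+1}_c(V,F)=\bigl(\varinjlim_VH^{d+2-r}(V,F')\bigr)^D
=H^{d+2-r}(K,F')^D .
\]
We obtain an exact sequence of profinite groups and continuous maps
\begin{equation}\label{PTU}
\cdots\to H^r(U,F)\to P^r_U(F)\to H^{d+2-r}(K,F')^D\to H^{r+1}(U,F)\to\cdots
\end{equation}
Its direct limit over $U$ is the required sequence. The formula for
$\gamma$ is Lemma~\ref{formula}: the terms with $v\in V$ vanish, since they
come from $H^{d+2}(\Ov,\mu_n^{\otimes d+1})
=H^{d+2}(k(v),\mu_n^{\otimes d+1})=0$.

(ii) In \eqref{PTU}, the image of $P^r_U(F)$ is compact. It has finite
index because $H^{r+1}(U,F)$ is finite, so it is open. The image of
$\gamma$ contains it and is therefore open too. By Pontryagin duality, the
image of $\gamma$ is the annihilator of
\[
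\{\,y\in H^{d+2-r}(K,F'):\gamma(x)(y)=0\text{ for all }x\in P^r(F)\,\}.
\]
Taking $x$ supported at a single point and using local duality, we see that
this group is $\Sha^{d+2-r}(F')$. Hence the finite group
$\operatorname{coker}\gamma$ is $\Sha^{d+2-r}(F')^D$. By (i) it is also
$\Sha^{r+1}(F)$.
\end{proof}

\section{\scshape Tori}\label{tori}

To treat $T$ and $\tT$ together, let $M$ be a Galois module over $K$ that
is free of finite rank over $\Z$. Let $L$ be a finite extension that splits
it, and put $m=[L:K]$. Choose $U_0$ so that $L$ is unramified over $U_0$.
Fix $a,b\geq0$ with $a+b=d+1$, and put
\[
E=M\otimes\Z(a),\quad E'=M^\vee\otimes\Z(b),\quad
E_n=M\otimes\mu_n^{\otimes a},\quad E'_n=M^\vee\otimes\mu_n^{\otimes b},
\]
where $M^\vee=\Hom(M,\Z)$. Then $E'_n=(E_n)'$, and the projections
$E_{n'}\to E_n$ are dual to the inclusions $E'_n\to E'_{n'}$. The roles of
$E$ and $E'$ are symmetric. The cases we need are $(E,E')=(T[-1],\tT)$ with
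$a=1$, and $(E,E')=(\tT,T[-1])$ with $a=d$.

By (D) and restriction--corestriction, for $R=K$, $K_v$ or $\Ov$ (with
$v\in U_0$ in the last case),
\begin{equation}\label{H90}
mH^{a+1}(R,E)=0,\qquad H^r(R,E)\text{ is torsion for }r>a .
\end{equation}
Let $\HH^*$ denote one of $H^*(R,-)$, $\Pi^*$ and $P^*$. In each case
$m\HH^{a+1}(E)=0$. Products and filtered direct limits are exact, so in
each case (C) gives Kummer sequences
\begin{equation}\label{Kum}
0\to\HH^r(E)/n\xrightarrow{\rho}\HH^r(E_n)\xrightarrow{\delta}
{}_n\HH^{r+1}(E)\to0 .
\end{equation}
The projection $E_{n'}\to E_n$ induces the projection on the left and
multiplication by $n'/n$ on the right. The inclusion $E_n\to E_{n'}$
induces multiplication by $n'/n$ on the left and the inclusion on the
right.

\begin{lemma}\label{lim}
\begin{itemize}
\item[(i)] We have $\varprojlim\HH^a(E_n)=\HH^a(E)_\wedge$ and
$\varprojlim^1\HH^a(E_n)=0$. Moreover
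$\varinjlim\HH^a(E_n)^D=(\HH^a(E)_\wedge)^D$.
\item[(ii)] The sequence
$0\to\HH^{a+1}(E)\xrightarrow{\rho}\varprojlim\HH^{a+1}(E_n)
\xrightarrow{\delta}\Ta\HH^{a+2}(E)$ is exact.
\item[(iii)] If $\HH^r(E)$ is torsion, for instance if $r=a+1$, then
$\varinjlim\HH^r(E_n)=\HH^{r+1}(E)_\tors$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $r=a$ in \eqref{Kum}. In the inverse system on the right, the map
from level $mn$ to level $n$ is zero, so this system contributes to none of
the three limits. The system on the left has surjective transition maps.
Finally, a continuous character of $A_\wedge$ is one that factors through
some $A/n$.

(ii) Take the inverse limit of \eqref{Kum} for $r=a+1$. The left term is
$\HH^{a+1}(E)$ as soon as $m\mid n$.

(iii) The direct limit of the left terms is $\HH^r(E)\otimes\QZ=0$.
\end{proof}

\begin{theorem}\label{duality}
\textbf{(Poitou--Tate duality for tori)}
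There is an exact sequence
\begin{equation}\label{key}
0\to\Sha^{a+1}(E)\to\Sha^{b+2}(E')^D\to\Ta\Sha^{a+2}(E).
\end{equation}
Its first map induces a perfect pairing of finite groups
\[
\Sha^{a+1}(E)\times\overline{\Sha^{b+2}(E')}\to\QZ .
\]
\end{theorem}

\begin{proof}
Put $A=\Sha^{a+1}(E)$ and $B=\Sha^{b+2}(E')$. The group $B$ is torsion by
\eqref{H90}. Lemma~\ref{lim}(iii) for $E'$, applied to $H^*(K,-)$ and to
$\Pi^*$, gives $B=\varinjlim\Sha^{b+1}(E'_n)$. By Theorem~\ref{PT}(ii),
\[
B^D=\varprojlim\Sha^{a+1}(E_n).
\]
The sequence of Lemma~\ref{lim}(ii) for $H^*(K,-)$ maps to the one for
$\Pi^*$. Taking kernels gives \eqref{key}.

The map $\rho$ embeds $A$ in $\Sha^{a+1}(E_m)$, so $A$ is finite and killed
by $m$. The last term of \eqref{key} is torsion-free. Hence, for every
multiple $n$ of $m$,
\[
A={}_n(B^D)=(B/nB)^D .
\]
It follows that $nB=mB$ for all these $n$. So $mB$ is the maximal divisible
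subgroup of $B$, and $A=\overline B{}^{\,D}$.
\end{proof}

The two choices of $(E,E')$ above give Theorem~\ref{main}(i).

\medskip
We turn to the exact sequences. From now on $E=T[-1]$ and $E'=\tT$, and we
write $T_n=E_n={}_nT$ and $\tT_n=E'_n$. We first identify the local terms.

\begin{lemma}\label{nr}
We have $P^r(T)=\PP^r(T)$ for $r=0,1$, and $P^{d+2}(\tT)=\PP^{d+2}(\tT)$.
Moreover
\[
\varinjlim P^{d+2}(\tT_n)=\PP^{d+3}(\tT),\qquad
\varinjlim\Sha^{d+2}(\tT_n)=\Sha^{d+3}(\tT).
\]
\end{lemma}

\begin{proof}
Let $v\in U_0$ and $g=\Gal(K_v^{nr}/K_v)$. A uniformiser of $K_v$ gives a
decomposition of $g$-modules $T(K_v^{nr})=T(\Ov^{nr})\times\check T$. So
$H^r(\Ov,T)=H^r(g,T(\Ov^{nr}))$ injects into $H^r(g,T(K_v^{nr}))$. For
$r\leq1$ the latter group injects into $H^r(K_v,T)$ by inflation.

For $r\geq d+1$ and $R=K,K_v,\Ov$, Lemma~\ref{lim}(iii) and \eqref{H90}
give $H^{r+1}(R,\tT)=\varinjlim H^r(R,\tT_n)$. The injectivity of
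$H^{d+2}(\Ov,\tT)\to H^{d+2}(K_v,\tT)$ thus follows from the case of finite
modules. Also $H^{d+2}(\Ov,\tT_n)=0$ by cohomological dimension, and hence
$H^{d+3}(\Ov,\tT)=0$. So $P^{d+2}(\tT_n)$ and $\PP^{d+3}(\tT)$ are the
direct sums of the local groups. The last two formulas follow, since direct
limits commute with direct sums and with kernels.
\end{proof}

In \eqref{S7} and \eqref{S8}, the maps into the restricted products are
given by localisation. The maps out of them are induced by sums of local
pairings. The local pairings between $E$ and $E'$ are cup products with
values in
\[
H^{d+3}(K_v,\Z(d+1))=\varinjlim H^{d+2}(K_v,\mu_n^{\otimes d+1})=\QZ .
\]
The boundary map $\delta$ commutes up to sign with the cup product by an
integral class. Therefore
\begin{equation}\label{adj}
(x,\delta y)_v=\pm(\rho x,y)_v
\qquad\text{for }x\in H^r(K_v,E),\ y\in H^{d+2-r}(K_v,E'_n),
\end{equation}
and likewise with $E$ and $E'$ exchanged. By \eqref{adj}, the maps that
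$\gamma$ induces in the proofs below are, up to sign, these sums of local
pairings.

For the next two theorems we assume:
\begin{center}
\textbf{(H)}\quad\emph{the group $\Sha^2(T)$ is finite.}
\end{center}
If $\Sha^2(L,\Gm)=0$, then $m\Sha^2(T)=0$ by restriction--corestriction. In
that case $\Sha^2(T)=\overline{\Sha^2(T)}$, and (H) holds by
Theorem~\ref{main}(i). We use (H) only through the equality
$\Ta\Sha^2(T)=0$.

\begin{theorem}\label{seven}
\textbf{(Poitou--Tate sequence for a torus)}
Under \textup{(H)}, there is an exact sequence \eqref{S7}.
\end{theorem}

\begin{proof}
Theorem~\ref{PT} gives an inverse system of exact sequences
\begin{align*}
0\to\Sha^1(T_n)&\xrightarrow{u_1}H^1(K,T_n)\xrightarrow{u_2}P^1(T_n)
\xrightarrow{u_3}H^{d+1}(K,\tT_n)^D\\
&\xrightarrow{u_4}H^2(K,T_n)\to P^2(T_n)\to H^d(K,\tT_n)^D .
\end{align*}
Cutting it into short exact sequences, we see that the limit is exact if
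$\varprojlim^1$ vanishes on the images of $u_1,\dots,u_4$. The images of
$u_1$ and $u_4$ are the finite groups $\Sha^1(T_n)$ and $\Sha^2(T_n)$. The
images of $u_2$ and $u_3$ are quotients of $H^1(K,T_n)$ and $P^1(T_n)$,
whose $\varprojlim^1$ vanishes by Lemma~\ref{lim}(i). So the limit is
exact.

By Theorem~\ref{PT}(ii) and Lemma~\ref{nr},
$\varprojlim\Sha^1(T_n)=\Sha^{d+3}(\tT)^D$. With Lemma~\ref{lim}(i) and
(iii), the limit sequence reads
\begin{align*}
0\to\Sha^{d+3}(\tT)^D&\to H^0(K,T)_\wedge\to\PP^0(T)_\wedge
\to H^{d+2}(K,\tT)^D\\
&\xrightarrow{u}\varprojlim H^2(K,T_n)\xrightarrow{\lambda}
\varprojlim P^2(T_n)\xrightarrow{\gamma}\varprojlim H^d(K,\tT_n)^D .
\end{align*}
By Lemma~\ref{lim}(ii), $H^1(K,T)$ and $\PP^1(T)$ are subgroups of the
source and the target of $\lambda$. We claim that
\begin{equation}\label{cart}
\lambda^{-1}(\PP^1(T))=H^1(K,T).
\end{equation}
One inclusion is clear. Conversely, if $\lambda(z)\in\PP^1(T)$, then
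$\delta z\in\Ta H^2(K,T)$ vanishes at every $v$. Thus
$\delta z\in\Ta\Sha^2(T)=0$, and $z\in H^1(K,T)$.

By \eqref{cart}, the group $\operatorname{im}u=\ker\lambda$ lies in
$H^1(K,T)$. This defines the map $H^{d+2}(K,\tT)^D\to H^1(K,T)$, and proves
the exactness of \eqref{S7} everywhere except at $\PP^1(T)$.

Let $x\in\PP^1(T)$. By \eqref{cart}, $x$ comes from $H^1(K,T)$ if and only
if $\gamma(\rho x)=0$. By \eqref{adj}, this means that $x$ is orthogonal to
$\delta H^d(K,\tT_n)$ for all $n$. For $m\mid n$ this subgroup is the whole
of $H^{d+1}(K,\tT)$, which proves exactness at $\PP^1(T)$.
\end{proof}

\begin{theorem}\label{eight}
\textbf{(Poitou--Tate sequence for the dual of a torus)}
Under \textup{(H)}, there is an exact sequence \eqref{S8}.
\end{theorem}

\begin{proof}
Since $\Sha^0(T_n)=0$, Theorem~\ref{PT} gives a direct system of exact
sequences
\begin{align*}
H^{d+1}(K,\tT_n)&\to P^{d+1}(\tT_n)\to H^1(K,T_n)^D\\
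&\to H^{d+2}(K,\tT_n)\to P^{d+2}(\tT_n)\to H^0(K,T_n)^D\to0 .
\end{align*}
By Lemma~\ref{lim}(i) and (iii), Lemma~\ref{nr} and the finiteness of
$H^0(K,T_n)={}_nT(K)$, its direct limit is the part of \eqref{S8} that
starts at $H^{d+2}(K,\tT)$.

Under (H), the sequence \eqref{key} says that $\Sha^{d+2}(\tT)$ is finite
and dual to $\Sha^1(T)$. We define the second map of \eqref{S8} as the
composite
\[
H^1(K,T)^D\twoheadrightarrow\Sha^1(T)^D\cong\Sha^{d+2}(\tT)
\hookrightarrow H^{d+2}(K,\tT).
\]
Exactness at $H^{d+2}(K,\tT)$ is then clear. It remains to show that the
image of $\PP^{d+1}(\tT)$ in $H^1(K,T)^D$ is the annihilator of
$\Sha^1(T)$.

For this we take $n=m$ in \eqref{Kum}. The map
$\delta:P^d(\tT_m)\to\PP^{d+1}(\tT)$ is surjective. By \eqref{adj} and
Theorem~\ref{PT}(ii), the image in question therefore consists of the
characters $\chi\circ\rho$, where $\chi$ is a character of
$H^2(K,T_m)/\Sha^2(T_m)$. The map $\rho:H^1(R,T)\to H^2(R,T_m)$ is
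injective for $R=K$ and for every $R=K_v$, so it induces an injection
\[
H^1(K,T)/\Sha^1(T)\hookrightarrow H^2(K,T_m)/\Sha^2(T_m).
\]
Every character of the left group extends to the right one, and the result
follows.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Hypothesis (H) cannot be weakened. If an exact sequence \eqref{S8} exists,
then $\Sha^{d+2}(\tT)$ is a quotient of $H^1(K,T)^D$, so it is killed by
$m$. The sequence \eqref{key} for $E=\tT$ then identifies $\Sha^2(T)^D$
with the finite group $\Sha^{d+1}(\tT)$.
\end{remark}

\section{\scshape Groups of multiplicative type}\label{mult}

\begin{proposition}\label{cx}
Theorem~\ref{duality} remains true when $M$ is a bounded complex of Galois
lattices such that $H^i(M)$ is finite for $i\neq0$.
\end{proposition}

\begin{proof}
Theorem~\ref{PT} was proved for complexes, and \eqref{Kum} is unchanged. So
we only need \eqref{H90} for $E$ and $E'$ over $K$ and the fields $K_v$,
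with some integer $m$ independent of $v$. Over an extension that splits all
its terms, $M$ is a finite direct sum of copies of $\Z$ in degree $0$ and
of shifts of complexes $[\Z\xrightarrow{c}\Z]$ with $c\geq1$. The same
holds for $M^\vee$. The first summands are covered by (D), and the others
contribute groups killed by $c$. We conclude by restriction--corestriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $(a,b)=(1,d)$, and apply Proposition~\ref{cx} to both $(E,E')$ and
$(E',E)$.

If $\check T_1\to\check T_2$ is injective, let $M$ be this complex, placed
in degrees $-1$ and $0$. Then $G=E[1]$ and $\tilde G=E'[1]$, and we get
(ii) and (iii). If $\hat T_2\to\hat T_1$ is injective, place the same
complex in degrees $0$ and $1$. Then $G=E[2]$ and $\tilde G=E'$, and we get
(i) and (ii).

It remains to prove (i) when $k_1$ is $p$-adic. Let $T_3$ be the image of
$T_1$ in $T_2$, and put $S=T_2/T_3$ and $G_0=[T_1\to T_3]$. We have just
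proved (i) for $G_0$. For $R=K$ or $K_v$ there are exact sequences
\begin{gather*}
0\to H^0(R,G_0)\to H^0(R,G)\to S(R),\\
H^{d+3}(R,\tilde S)\to H^{d+2}(R,\tilde G)\to H^{d+2}(R,\tilde G_0)
\to H^{d+4}(R,\tilde S).
\end{gather*}
Since $S(K)$ injects into $S(K_v)$, the first one gives
$\Sha^0(G)=\Sha^0(G_0)$.

The field $K$ has cohomological dimension at most $d+2$. By \eqref{H90} and
\eqref{Kum}, the group $H^{d+3}(K,\tilde S)$ is therefore divisible and
$H^{d+4}(K,\tilde S)=0$. By Lemma~\ref{lim}(iii) and (A), we have
$H^{d+3}(K_v,\tilde S)=(\Ta S(K_v))^D$. This group is zero, because a
finite extension of $K_v$ contains only finitely many roots of unity when
$k_1$ is $p$-adic. Hence $\Sha^{d+2}(\tilde G)\to\Sha^{d+2}(\tilde G_0)$ is
surjective with divisible kernel, and
$\overline{\Sha^{d+2}(\tilde G)}=\overline{\Sha^{d+2}(\tilde G_0)}$.
\end{proof}

\end{document}
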